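\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}

\title[Repetitions in several integer bases]
{On the repetitions in the expansions of real numbers in several integer bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The redundancy of a real number in base $b$ is the asymptotic proportion of its first $N$
digits that begin a block of length $\eps N$ already seen earlier.
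We prove that the redundancies of any irrational number in pairwise coprime bases
add up to at most $1$, and that this bound is sharp.
This is the analogue, for long repetitions, of the inequality conjectured by Furstenberg
for entropies. For two multiplicatively independent bases we obtain an explicit bound
smaller than $2$, which is attained for the bases $2$ and $10$.
We also treat several numbers linked by linear relations with algebraic coefficients,
and the digits of large integers.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a base is an integer $b\ge2$. The $b$-ary expansion of a real number $\xi$
is the word $a_1a_2\ldots$ over $\{0,\ldots,b-1\}$, not ultimately equal to $b-1$, given by
$$
\xi=\lfloor\xi\rfloor+\sum_{j\ge1}a_jb^{-j}.
$$
We let $p(n,\xi,b)$ be the number of its distinct blocks of length $n$, and
$E(\xi,b)=\lim_n n^{-1}\log p(n,\xi,b)$ its entropy.

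Furstenberg \cite{Fu} conjectured that what an irrational number $\xi$ saves in one base
must be paid for in another: if $r$ and $s$ are multiplicatively independent, then
\begin{equation}\label{furst}
\Bigl(1-\frac{E(\xi,r)}{\log r}\Bigr)+\Bigl(1-\frac{E(\xi,s)}{\log s}\Bigr)\le1 .
\end{equation}
By the work of Shmerkin \cite{Sh} and Wu \cite{Wu}, the exceptions form a set of Hausdorff
dimension zero; see also Hochman \cite{Ho} for typical points of measures of zero entropy.
Much less is known about every irrational number.
Bugeaud \cite{Bu12} showed that its two expansions cannot both contain too many zeros.
Bugeaud and Kim \cite{BK} proved that they cannot both have complexity $n+O(1)$,
and Adamczewski and Faverjon \cite{AF} that they cannot both be automatic.
These results exclude two extremely simple expansions, whereas \eqref{furst}
predicts a trade-off over the whole range.

\begin{problem}
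For which notions of simplicity does an inequality like \eqref{furst} hold for every
irrational number?
\end{problem}

We show that it holds when the saving is measured by long repetitions.

\begin{definition}
A position $j\ge0$ is \emph{$n$-repeated} in $a_1a_2\ldots$ if
$a_{j+1}\ldots a_{j+n}=a_{j'+1}\ldots a_{j'+n}$ for some $j'$ with $0\le j'<j$.
Let $R(\eps,N,\xi,b)$ be the proportion of the positions $0,\ldots,N-1$ that are
$\lceil\eps N\rceil$-repeated in the $b$-ary expansion of $\xi$.
The \emph{redundancy} of $\xi$ in base $b$ is
$$
\red(\xi,b)=\lim_{\eps\to0}\ \liminf_{N\to+\infty}R(\eps,N,\xi,b).
$$
\end{definition}

The limit exists since $R$ is non-increasing in $\eps$. Clearly,
\begin{equation}\label{lin}
1-R(\eps,N,\xi,b)\le p(\lceil\eps N\rceil,\xi,b)/N .
\end{equation}
Thus the redundancy is $1$ whenever $p(n,\xi,b)=O(n)$, in particular for
quasi-Sturmian and automatic expansions. Positive redundancy is a far weaker property.
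It allows arbitrary digits, provided that long stretches are regularly copied from
anywhere in the past.

\begin{theorem}\label{coprime}
Let $r_1,\ldots,r_k$ be pairwise coprime bases. Every irrational real number $\xi$ satisfies
$$
\red(\xi,r_1)+\cdots+\red(\xi,r_k)\le1 .
$$
Conversely, if $\kappa_1,\ldots,\kappa_k$ are positive with sum less than $1$, then
uncountably many $\xi$ satisfy $\red(\xi,r_i)\ge\kappa_i$ for $i=1,\ldots,k$.
\end{theorem}

For bases with a common factor, a correction is needed in general. For a prime $\ell$, set
$$
\pi_b(\ell)=\frac{v_\ell(b)\log\ell}{\log b},\qquad
\theta(r,s)=\sum_\ell\min\{\pi_r(\ell),\pi_s(\ell)\}.
$$
Since $\sum_\ell\pi_b(\ell)=1$, we have $\theta(r,s)<1$ exactly when $r$ and $s$ are
multiplicatively independent. We have $\theta(r,s)=0$ exactly when they are coprime.

\begin{theorem}\label{indep}
Let $r,s$ be multiplicatively independent bases and $\xi$ an irrational real number.
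If $\red(\xi,r)$ and $\red(\xi,s)$ both exceed $\theta(r,s)$, then their sum is at most $1$.
Hence, in all cases,
$$
\red(\xi,r)+\red(\xi,s)\le1+\theta(r,s)<2 .
$$
For $r=2$, $s=10$ and $\xi=\sum_{j\ge1}2^{-j!}$, the sum equals $1+\theta(r,s)$.
\end{theorem}

By \eqref{lin}, Theorem \ref{indep} contains the results of \cite{BK} and \cite{AF} quoted above.

The inequality of Theorem \ref{coprime} is the case $\xi_1=\cdots=\xi_k$ of the following statement.

\begin{theorem}\label{dim}
Let $r_1,\ldots,r_k$ be pairwise coprime bases and $\xi_1,\ldots,\xi_k$ irrational real numbers.
Let $d+1$ be the dimension of the space spanned by $1,\xi_1,\ldots,\xi_k$ over the field of
algebraic numbers. Then
$$
\red(\xi_1,r_1)+\cdots+\red(\xi_k,r_k)\le d .
$$
If no $\xi_i$ is a Liouville number, then the inequality holds at all large scales:
for every $\eps>0$,
\begin{equation}\label{unif}
\limsup_{x\to+\infty}\ \sum_{i=1}^kR\bigl(\eps,\lfloor x/\log r_i\rfloor,\xi_i,r_i\bigr)\le d .
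\end{equation}
\end{theorem}

The case $k=1$, $d=0$ recovers the theorem of Adamczewski and Bugeaud \cite{AB} that
$p(n,\xi,b)/n$ tends to infinity for algebraic irrational $\xi$.
The case $k=2$ shows that a number which is simple in one base has no long repetition at
all in a coprime base.

\begin{corollary}\label{cor}
Let $r,s$ be coprime bases. Let $\xi$ be irrational, not a Liouville number, and such that
$p(n,\xi,r)=O(n)$. For every positive integer $C$ and every sufficiently large $n$, the first $Cn$
blocks of length $n$ of the $s$-ary expansion of $\xi$ are pairwise distinct.
\end{corollary}

This applies to all irrational automatic numbers, which are not Liouville numbers by \cite{AC}.

Our last result concerns integers. If $m$ has $N$ digits in base $b$, put
$R(\eps,m,b)=R(\eps,N,mb^{-N},b)$.

\begin{theorem}\label{integers}
Let $r_1,\ldots,r_k$ be pairwise coprime bases. For every $\eps>0$,
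$$
\limsup_{m\to+\infty}\ \bigl(R(\eps,m,r_1)+\cdots+R(\eps,m,r_k)\bigr)\le1 .
$$
\end{theorem}

The powers of $r_1$ show that no smaller constant works for all $\eps$. For coprime bases, this
extends the theorem of Senge and Straus \cite{SS} on integers with few nonzero digits in two
bases. It also contains the result of Bugeaud \cite{Bu26} that large powers of $3$ do not have a
binary representation of linear complexity.

Our results are ineffective, and they do not settle \eqref{furst}: zero entropy does not
force positive redundancy, as $\sum_j b^{-j^2}$ shows.

As in \cite{AB}, a repetition gives a rational approximation with denominator $b^A(1-z)$,
where $z$ is a negative power of $b$. We apply the Subspace Theorem to all these approximations
at once. The obstacle is that the numbers $z$ then appear as coefficients of the linear forms,
and have large height. The main point of the paper is Proposition \ref{key}, which
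allows us to replace every $z$ by $0$, so that a repetition behaves like a run of zeros.
Its proof multiplies the unknowns by all the monomials in a large box, a device found in
the work of Ru and Vojta \cite{RV} and of Corvaja and Zannier \cite{CZ}, and then keeps only
the leading terms. The use of filtrations follows Faltings and W\"ustholz \cite{FW}.

Section 2 contains these tools. Coprime bases are treated in Section 3 and
multiplicatively independent bases in Section 4. The examples showing sharpness are in Section 5.

\section{Auxiliary results}

Let $K$ be the field of real algebraic numbers. Real numbers span spaces of the same
dimension over $K$ and over $\overline{\Q}$. Let $S$ consist of $\infty$ and the primes
dividing the bases under consideration. We write $|E|$ for the Lebesgue measure of $E$ and
$\one_E$ for its indicator function.

We argue with sequences indexed by $\nu\ge1$, and usually omit the index. Fix positive
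numbers $x=x_\nu$ tending to infinity and a non-principal ultrafilter on the indices.
Limits in $\nu$ are taken along this ultrafilter, and `almost all $\nu$' refers to it.
We identify sequences that agree for almost all $\nu$, so the sequences of rational numbers form a field.
For such a sequence $f$ and for $w\in S$, set
$$
\lambda_w(f)=\lim\frac{\log|f_\nu|_w}{x_\nu}.
$$
We use $\lambda_\infty$ for real sequences as well. Let $\cB$ be the $\Q$-algebra of constant
multiples of sequences of $S$-integers of height $e^{O(x)}$. For $f\ne0$ in $\cB$, the numbers
$\lambda_w(f)$ are finite. Their sum over $S$ is zero if $f$ is a sequence of $S$-units.

\begin{lemma}\label{sub}
Let $W$ be a $\Q$-subspace of $\cB$ of finite dimension $m\ge1$. Let $(f_{\ell,j})_j$ be a basis of $W$
for each prime $\ell\in S$, and let $(f_{\infty,j})_j$ be a basis of $W\otimes K$. Then
$\sum_{w\in S}\sum_j\lambda_w(f_{w,j})\ge0$.
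\end{lemma}

\begin{proof}
For $m=1$ this follows from the product formula. For $m\ge2$ we use the Subspace Theorem
of Schmidt and Schlickewei \cite{Sc}, in the following form (see \cite{Bi}). For $w\in S$, let
$L_{w,1},\ldots,L_{w,m}$ be independent linear forms in $m$ variables, with coefficients in $K$ if
$w=\infty$ and in $\Q$ otherwise. For $\delta>0$, the nonzero $y\in\Z^m$ with
$\prod_{w}\prod_j|L_{w,j}(y)|_w\le\|y\|^{-\delta}$ lie in finitely many proper subspaces of $\Q^m$.

Take a basis $y=(y_1,\ldots,y_m)$ of $W$ made of sequences of $S$-integers, and write
$f_{w,j}=L_{w,j}(y)$. Multiplying $y$ by a suitable $S$-unit leaves the double product unchanged and gives
an integer vector of norm $e^{O(x)}$. If the sum in the lemma were negative, $y$ would lie in one
fixed proper subspace for almost all $\nu$. This contradicts the independence of $y_1,\ldots,y_m$.
\end{proof}

We now describe the setting of the main proposition. Let $\cJ$ be a finite set. Each $v\in\cJ$
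has a \emph{type} $i(v)$ in a finite set $\mathcal I$, a real number $\beta_v>0$, and two
elements $\sigma_v,z_v$ of $\cB$. We assume that $z_v$ is either $0$ or a sequence of positive
$S$-units with $\lambda_\infty(z_v)<0$. Let $H$ be a subspace of $K^{\mathcal I}$, and let $(\zeta_i)_i$ be
a sequence of real vectors satisfying the linear equations of $H$. Suppose that, for some $\eta\ge0$,
\begin{equation}\label{hyp}
\lambda_\infty(\sigma_v)\le\eta,\qquad
\lambda_\infty\Bigl(\zeta_{i(v)}-\frac{\sigma_v}{1-z_v}\Bigr)\le\eta-\beta_v\qquad(v\in\cJ).
\end{equation}

The nonzero $z_v$ and the constant positive $S$-units generate a group. Its quotient by the
constants is finitely generated and torsion-free, so the constants have a complement $G\cong\Z^g$.
The elements of $G$ are linearly independent over $\Q$. Indeed, the $S$-unit theorem
(Theorem 1.1 of \cite{ESS}) says that an equation $c_1y_1+\cdots+c_ny_n=1$ with nonzero rational
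coefficients has only finitely many solutions in $S$-units with no vanishing subsum. Applied to a shortest
relation, it makes the ratio of two distinct elements of $G$ constant, which is absurd.
Hence $\Lambda=\Q[G]\subset\cB$ is a ring of Laurent polynomials. Let $F$ be its field of fractions.

For $t\ge0$, put
$$
B(t)=\{v\in\cJ:\beta_v>t\},\qquad H(t)=\{(y_{i(v)})_{v\in B(t)}:y\in H\}.
$$
Given a subspace $U$ of $K^{\cJ}$, let $d(t)$ be the dimension of its image in $K^{B(t)}/H(t)$.
For $w\in S$, let $c_w$ be the minimum of $\sum_{v\in\cJ'}\lambda_w(\sigma_v)$ over the subsets $\cJ'$
of $\cJ$ for which the restriction map $U\to K^{\cJ'}$ is bijective.

\begin{proposition}\label{key}
If the $\sigma_v$ are not all zero, there is a nonzero subspace $U$ of $K^{\cJ}$, defined
over $\Q$, with the following properties.
\begin{itemize}
\item[(a)] $\sum_{w\in S}c_w\ge0$.
\item[(b)] $\int_0^\infty d(t)\,dt\le\eta\dim U+\sum_{\ell\in S,\,\ell\ne\infty}c_\ell$.
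\item[(c)] If $U\to K^{\cJ'}$ is injective, every $\sigma_v$ is an $F$-linear combination of the
$\sigma_{v'}$ with $v'\in\cJ'$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\sigma_v^+=\sigma_v(1+z_v+\cdots+z_v^M)$, with $M$ so large that
$\lambda_\infty(\zeta_{i(v)}-\sigma_v^+)\le\eta-\beta_v$ for all $v$. Let $V$ be the $\Q$-span of the
$z_v^j\sigma_v$ with $0\le j\le M$. Give $G$ a total order $\prec$, compatible with multiplication,
such that $\lambda_\infty(\gamma)<0$ implies $\gamma\prec1$. Let $\mathfrak m$ be the $\Q$-span of
the $\gamma\prec1$, and set
$$
V_0=V\cap\mathfrak mV,\qquad\overline V=V/V_0 .
$$
Since $z_v\in\mathfrak m$, the elements $\sigma_v$ and $\sigma_v^+$ have the same image $\bar\sigma_v$,
and these images span $\overline V$.

We claim that $\overline V\ne0$ and that
\begin{equation}\label{quot}
\sum_{w\in S}\sum_j\lambda_w(f_{w,j})\ge0
\end{equation}
whenever $(f_{\ell,j})_j$ in $V$ lifts a basis of $\overline V$ for each prime $\ell\in S$, and $(f_{\infty,j})_j$ in
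$V\otimes K$ lifts a basis of $\overline V\otimes K$.

As $V_0$ has finite dimension, there is a finite set $T$ of elements $\gamma\prec1$ with
$V_0\subset\sum_{\gamma\in T}\gamma V$. Let $\Delta$ be a large cube in $G\cong\Z^g$. Call
$\gamma\in\Delta$ \emph{good} if $\gamma T\subset\Delta$. As the cube grows, all but $o(\#\Delta)$ of its
elements are good. Filter $W=\sum_{\gamma\in\Delta}\gamma V$ by adding the spaces $\gamma V$ in increasing order.
The graded piece at $\gamma$ is isomorphic to $V/V_\gamma$, where
$$
V_\gamma=\Bigl\{f\in V:\gamma f\in\sum_{\gamma'\in\Delta,\ \gamma'\prec\gamma}\gamma'V\Bigr\}.
$$
We have $V_\gamma\subset V_0$, with equality if $\gamma$ is good. So
$\dim W=\#\Delta\,(\dim\overline V+o(1))$. On the other hand $\dim W\ge\#\Delta$, by the
linear independence of $G$. Hence $\overline V\ne0$.

For each $w$, we form a basis of $W$ (of $W\otimes K$ if $w=\infty$) as follows.
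For good $\gamma$, take the $\gamma f_{w,j}$. For any other $\gamma$, take $\gamma$ times a subset of
a fixed basis of $V$ that lifts a basis of $V/V_\gamma$, the same subset for all $w$.
Each $\gamma$ occurs equally often at every place, and $\sum_w\lambda_w(\gamma)=0$. Thus Lemma \ref{sub}
gives \eqref{quot}, after dividing by $\#\Delta$ and letting the cube grow.

Let $U$ be the set of vectors $(u(\bar\sigma_v))_{v\in\cJ}$, where $u$ runs through the linear maps
$\overline V\to K$. The map $U\to K^{\cJ'}$ is injective (resp.\ bijective) exactly when the $\bar\sigma_v$
with $v\in\cJ'$ span $\overline V$ (resp.\ form a basis of it). So (a) follows from \eqref{quot}.

For (b), let $Y(t)$ be the space of sums $\sum_{v\in B(t)}y_v\bar\sigma_v$ with $y\in K^{B(t)}$
orthogonal to $H(t)$. These spaces decrease with $t$, and $\dim Y(t)=d(t)$ by duality. Such a sum lifts to
$\sum y_v\sigma_v^+=\sum y_v(\sigma_v^+-\zeta_{i(v)})$, for which
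$\lambda_\infty\le\eta-\min_{v\in B(t)}\beta_v$. Any element of $\overline V\otimes K$ has a lift with
$\lambda_\infty\le\eta$. A basis adapted to the filtration $Y(t)$ therefore has lifts with
$\sum_j\lambda_\infty(f_{\infty,j})\le\eta\dim U-\int_0^\infty d(t)\,dt$. Now (b) follows from \eqref{quot}.

In case (c), let $\mathbf f$ be the column vector of a basis of $V$. There is a matrix $X$ with entries in
$\mathfrak m$ such that the coordinates of $(I-X)\mathbf f$ lie in the span of the $\sigma_{v'}$, $v'\in\cJ'$.
As $\det(I-X)\in1+\mathfrak m$ is nonzero, we get (c).
\end{proof}

We shall bound $c_\ell$ as follows. If $\lambda_\ell(\sigma_v)\le\omega_v-\omega$ for all $v$, with
$\omega_v\ge0$, then choosing $\cJ'$ greedily by increasing $\omega_v$ gives
\begin{equation}\label{greedy}
c_\ell\le\int_0^\infty\dim\{u\in U:u_v=0\text{ whenever }\omega_v\le t\}\,dt-\omega\dim U .
\end{equation}

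It remains to turn repetitions into rational approximations. Let $\xi$ be a real number,
or a bounded sequence of real numbers, and let $0<\alpha<\beta$. An \emph{approximation} to $\xi$ in
base $b$ over the interval $[\alpha,\beta)$ consists of integer sequences $A>A'\ge0$ and $p$ such that,
with $z=b^{A'-A}$,
$$
\lambda_\infty(b^A)\le\alpha,\qquad\lambda_\infty(z)<0,\qquad
\lambda_\infty\Bigl(\xi-\frac{p}{b^A(1-z)}\Bigr)\le-\beta .
$$
It is then also an approximation over every subinterval.

\begin{lemma}\label{cover}
Let $1<c^3\le1+\eps$. Let $E$ be the union of those intervals $[c^m,c^{m+1})$, $m\in\Z$, over
which $\xi$ has an approximation in base $b$. If $N$ is an integer sequence with
$\lambda_\infty(b^N)=t\in(0,\infty)$, then
$$
|E\cap[0,t]|\ge t\bigl(\lim R(\eps,N,\xi,b)-(c^3-1)\bigr).
$$
\end{lemma}

\begin{proof}
Put $n=\lceil\eps N\rceil$. Call $m$ \emph{occupied} if, for almost all $\nu$, there is an
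$n$-repeated position $j<N$ with $(j\log b)/x\in[c^m,c^{m+1})$. Then $c^m\le t$. The
intervals with occupied index have total length at least $t\lim R(\eps,N,\xi,b)$.
It suffices to show that $[c^{m+2},c^{m+3})\subset E$ for occupied $m$, since these
intervals are longer and lie in $[0,c^3t]$.

Let $j'<j$ be an earlier position of the block at $j$. The word $a_{j'+1}\ldots a_{j+n}$ has
period $h=j-j'$. Put $L=\lceil(c^{m+2}-c^{m+1})x/\log b\rceil$, $A'=j'$ and $A=j'+\lceil L/h\rceil h$.
Then $A-A'\ge L$ and $A<j+L$. So $\lambda_\infty(z)<0$ and $\lambda_\infty(b^A)\le c^{m+2}$, while
$\lambda_\infty(b^{j+n})\ge c^m+\eps t\ge c^{m+3}$. The expansions of $b^A\xi$ and $b^{A'}\xi$
begin with the same $j+n-A$ digits. Hence
$|\xi-p/(b^A-b^{A'})|\le2b^{-j-n}$ for some integer $p$.
\end{proof}

\section{Rational approximation in pairwise coprime bases}

Let $r_1,\ldots,r_k$ be pairwise coprime bases and $\xi_1,\ldots,\xi_k$ real numbers. For
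$J\subset\{1,\ldots,k\}$, let $\rho(J)+1$ be the dimension of the $K$-span of $1$ and the $\xi_i$,
$i\in J$. For each $i$, suppose we are given finitely many approximations to $\xi_i$ in base $r_i$,
said to be of type $i$. Let $E_i$ be the union of their intervals. For $\tau\in[0,1]^k$, set
$$
\Phi(\tau)=\sum_{i=1}^k|E_i\cap[0,\tau_i]|-\int_0^1\rho(\{i:\tau_i>t\})\,dt .
$$
Call an approximation \emph{trivial} if the denominator of $p/(b^A-b^{A'})$ in lowest terms has
$\lambda_\infty=0$.

\begin{proposition}\label{main}
Among the points where $\Phi$ is maximal, let $\tau$ be one with $\sum\tau_i$ minimal.
If $\tau_i>0$, then one of the given approximations of type $i$ is trivial and has $\beta\ge\tau_i$.
\end{proposition}

\begin{proof}
We may discard the indices with $\tau_i=0$. Cut the intervals of type $i$ at $\tau_i$ and
drop those that become empty. Index the remaining approximations by $v$, with data
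$A_v,p_v,z_v$ and $I_v=[\alpha_v,\beta_v)$. For each $i$, some $v$ of type $i$ has $\beta_v=\tau_i$,
since otherwise $\tau_i$ could be lowered without decreasing $\Phi$. We prove that every $v$ is trivial.

Let $\mu>0$ be smaller than all the lengths $|I_v|$, and smaller than
$\Phi(\tau)-\Phi(\tau')$ for each of the finitely many $\tau'\ne\tau$ such that every $\tau_i'$ is $0$ or
some $\beta_v$ of type $i$. Let $\cJ$ consist of the approximations and of one more index $0$,
of type $0$. Fix $\eta$ with $0<\eta<\mu/\#\cJ$.

Put $\xi_0=1$. Let $H\subset K^{k+1}$ be the subspace defined by all the $K$-linear relations between
$\xi_0,\ldots,\xi_k$. Choose $J_0\subset\{0,\ldots,k\}$ such that $H\cap\Q^{k+1}$ projects bijectively
onto $\Q^{J_0}$. Then $H\cap\Z^{k+1}$ projects onto a subgroup of finite index of $\Z^{J_0}$. By
Dirichlet's theorem on simultaneous approximation, there are sequences of positive integers $Q$
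and of vectors $P\in H\cap\Z^{k+1}$, with $P=O(Q)$, such that the numbers $\zeta_i=Q\xi_i-P_i$ satisfy
\begin{equation}\label{dir}
\lambda_\infty(Q)\le\eta,\qquad\lambda_\infty(\zeta_i)<0\quad(i\in J_0).
\end{equation}
Set $\sigma_0=\zeta_0$, $z_0=0$, $\beta_0=\max\tau_i$ and, for $v$ of type $i\ge1$,
$$
\sigma_v=Qp_vr_i^{-A_v}-P_i(1-z_v)\in r_i^{-A_v}\Z .
$$
Then \eqref{hyp} holds. We show that all the $\sigma_v$ vanish. The fraction attached to $v$ is
then $P_i/Q$, and the proposition follows because $\eta$ is arbitrarily small.

Suppose otherwise, and let $U$ be given by Proposition \ref{key}. For $i\ge1$, let $U_i$ be
the space of vectors in $U$ supported on the indices of type $i$. Let $U_i(t)$ be the subspace of those
supported where $\alpha_v>t$, and let $Z_i(t)$ be the image of $U_i$ in $K^{B(t)}$.
The space $U_i(t)$ embeds in $Z_i(t)$, and its vectors vanish at every $v$ with $t\in I_v$. Hence
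\begin{equation}\label{gain}
\begin{gathered}
e_i(t):=\dim Z_i(t)-\dim U_i(t)\ge0,\\
e_i(t)\ge1\quad\text{if $t\in I_v$ and $U_i$ does not vanish identically at $v$.}
\end{gathered}
\end{equation}

Let $\ell$ divide $r_i$. Then $\lambda_\ell(\sigma_v)\le\pi_{r_i}(\ell)\alpha_v$ for $v$ of type $i$.
Since the bases are coprime, $\lambda_\ell(\sigma_v)\le0$ for all other $v$. So \eqref{greedy} gives
\begin{equation}\label{fin}
\sum_{\ell\mid r_i}c_\ell\le\int_0^\infty\dim U_i(t)\,dt .
\end{equation}
By Proposition \ref{key}(b), the function $g(t)=d(t)-\sum_i\dim U_i(t)$ satisfies
\begin{equation}\label{small}
\int_0^{\beta_0}g(t)\,dt<\mu .
\end{equation}

Let $\tau_i'$ be the least $t\ge0$ such that $Z_i(t)$ contains the indicator vector of the indices of
type $i$ in $B(t)$. This property persists for larger $t$, and $\tau_i'$ is $0$ or some $\beta_v$ of type $i$.
For $t<\beta_0$, a vector in $H(t)\cap\bigoplus_iZ_i(t)$ vanishes on the type $0$ and on every type $i$ with $\tau_i'>t$.
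The projection of $H$ on the coordinates in $\{0\}\cup J$ has dimension $\rho(J)+1$. So this
intersection has dimension at most $\rho(\{i:\tau_i>t\})-\rho(\{i:\tau'_i>t\})$, and
\begin{equation}\label{gt}
g(t)\ge\sum_ie_i(t)-\rho(\{i:\tau_i>t\})+\rho(\{i:\tau'_i>t\}).
\end{equation}
By \eqref{gain}, we have $e_i\ge1$ on $E_i\cap[\tau_i',\tau_i)$. Integrating \eqref{gt} yields
$\int g\ge\Phi(\tau)-\Phi(\tau')$, so $\tau'=\tau$ by \eqref{small}.

Now \eqref{gt} reads $g\ge\sum_ie_i$. As every $|I_v|$ exceeds $\mu$, it follows from \eqref{gain} and
\eqref{small} that all the $U_i$ are zero. Thus $g=d$. This function is constant on $[0,\mu]$,
so $d(0)=0$, that is, $U\subset H(0)$.

Every rational vector of $U$ therefore has the form $(y_{i(v)})_v$ with $y\in H\cap\Q^{k+1}$, and is
determined by its coordinates whose type is in $J_0$. For these coordinates
$\lambda_\infty(\sigma_v)<0$, by \eqref{hyp}, \eqref{dir} and $\eta<\beta_v$. Hence $c_\infty<0$, while
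$\sum_\ell c_\ell\le0$ by \eqref{fin}. This contradicts Proposition \ref{key}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Suppose first that \eqref{unif} fails along a sequence $x_\nu$. Lemma \ref{cover}, with $t=1$ and $c$ close
to $1$, gives finitely many approximations such that $\Phi(1,\ldots,1)>0=\Phi(0)$. By Proposition \ref{main},
some $\xi_i$ has a trivial approximation. Being irrational, it is a Liouville number.

We prove the first assertion by induction on $k$, the case $k=0$ being empty. Let $q_\nu$ be the
denominators of the convergents to $\xi_1$, and take $x_\nu=\log q_\nu$. Recall that
\begin{equation}\label{cf}
|\xi_1-p/q|\ge1/(2qq_\nu)\qquad\text{for all integers $p$ and $1\le q<q_\nu$.}
\end{equation}
Two trivial approximations to $\xi_i$ give the same fraction, since their difference has
$\lambda_\infty<0$ and a denominator with $\lambda_\infty=0$. If $\xi_i$ has a trivial approximation
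in base $r_i$, fix one, with fraction $\varphi_i$ and left endpoint $\alpha_i$, and put
$h_i=-\lambda_\infty(\xi_i-\varphi_i)$. Otherwise, put $h_i=0$. Let $J=\{i:h_i=\infty\}$.
By \eqref{cf}, we have $1\notin J$.

Let $0<\delta<1$. Replacing $x$ by a large constant multiple, we may assume that the $\alpha_i$
and the finite $h_i$ are at most $\delta$. Choose $J'\subset J$ with $\#J'=\rho(J')=\rho(J)$.
For $i\in J'$, use the fixed approximation, over $[\delta,1)$. For $i\in J\setminus J'$, use none.
For $i\notin J$, Lemma \ref{cover} gives finitely many approximations with
$|E_i\cap[0,1]|\ge\red(\xi_i,r_i)-\delta$. By induction, $\sum_{i\in J}\red(\xi_i,r_i)\le\#J'$. Therefore
$$
\Phi(1,\ldots,1)\ge\sum_{i=1}^k\red(\xi_i,r_i)-k\delta-d .
$$
The point $\tau$ of Proposition \ref{main} satisfies $\tau_i\le h_i\le\delta$ for $i\notin J$.
The integral in $\Phi(\tau)$ is at least $\sum_{i\in J'}\tau_i$. So
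$\Phi(1,\ldots,1)\le\Phi(\tau)\le k\delta$, and we let $\delta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{lin} and \eqref{unif}, $\limsup_NR(\eps,N,\xi,s)=O(\eps)$. By monotonicity in $\eps$,
this upper limit is zero for every $\eps>0$. But an $n$-repeated position below $Cn$
gives at least $n/2$ positions below $(C+1)n$ that are $\lfloor n/2\rfloor$-repeated.
This can happen for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integers}]
Suppose that the inequality fails along a sequence $m=m_\nu$, and take $x=\log m$. Let $N_i$ be
the number of digits of $m$ in base $r_i$. Lemma \ref{cover} gives finitely many approximations
to the $mr_i^{-N_i}$ such that $\Psi(t)=\sum_i|E_i\cap[0,t]|-t$ is positive at $t=1$. Let $\tau>0$ be the
smallest point of $[0,1]$ where $\Psi$ is maximal, and cut all the intervals at $\tau$.

For $v$ of type $i$, the integer $\sigma_v=p_vr_i^{N_i-A_v}$ is nonzero. Condition \eqref{hyp} holds with
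$\zeta_i=m$, $\eta=1$ and $H$ the line of constant vectors. Take $U$ from Proposition \ref{key}.
Let $n_i(t)$ be the dimension of its restriction to the indices of type $i$ with $\alpha_v\le t$.
For $\ell\mid r_i$, apply \eqref{greedy} with $\omega=\pi_{r_i}(\ell)$, with $\omega_v=\omega\alpha_v$ for $v$ of type $i$,
and with $\omega_v=\omega$ otherwise. This gives $\sum_{\ell\mid r_i}c_\ell\le-\int_0^1n_i(t)\,dt$.

Let $U^1(t)$ and $U^0(t)$ be the spaces of vectors in $U$ that are, respectively, constant and zero on
$B(t)$. As $d(t)=\dim U-\dim U^1(t)$, Proposition \ref{key}(b) says that
$$
\int_0^1g(t)\,dt\le0,\qquad\text{where }g(t)=\sum_in_i(t)-\dim U^1(t).
$$
The vectors of $U^0(t)$ are supported where $\beta_v\le t$. So $\sum_in_i(t)-\dim U^0(t)$ is at
least the number of types having an index $v$, with $t\in I_v$, at which $U$ does not vanish identically.

Let $\tau'$ be the least $t$ such that $t=\tau$ or $U^1(t)\ne U^0(t)$. Then $g\ge\sum_i\one_{E_i}-1$ on
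$[\tau',\tau)$ and $g\ge0$ elsewhere. If $\tau'<\tau$, we get $\int g\ge\Psi(\tau)-\Psi(\tau')>0$.
If $\tau'=\tau$, we have $g\ge1$ on $I_v$ for any $v$ at which $U$ does not vanish identically.
Both cases are contradictory.
\end{proof}

\section{Multiplicatively independent bases}

When the bases share a prime, Proposition \ref{key} only shows that the approximations
depend on the first few of them. To exploit this we need one more lemma, in the spirit of \cite{CZ}.
For $P\in\Lambda$, let $\mu_w(P)$ be the maximum of $\lambda_w(\gamma)$ over the monomials $\gamma$ of $P$,
with $\mu_w(0)=-\infty$. We have $\mu_w(PP')=\mu_w(P)+\mu_w(P')$, and $\sum_w\mu_w(P)\ge0$ if $P\ne0$.

\begin{lemma}\label{rel}
Let $f_0,\ldots,f_n$ be nonzero elements of $\cB$, with $f_1,\ldots,f_n$ linearly independent over $F$.
If $P_0f_0+\cdots+P_nf_n=0$, where $P_0,\ldots,P_n\in\Lambda$ have no common factor, then
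$$
\sum_{w\in S}\max_j\bigl(\mu_w(P_j)+\lambda_w(f_j)\bigr)\le\sum_{w\in S}\sum_{j=0}^n\lambda_w(f_j).
$$
\end{lemma}

\begin{proof}
Let $\Delta$ be a large cube in $G$, and let $\Delta'$ be the set of $\gamma$ such that all the $\gamma P_j$ are
supported in $\Delta$. Let $W$ be spanned by the $\gamma f_j$ with $\gamma\in\Delta$.
Every $\Lambda$-linear relation between the $f_j$ is a multiple of the given one, and the extreme degrees in each
variable add under multiplication. So the $\Q$-linear relations between the generators of $W$ have as a basis
the products of the given relation by the $\gamma\in\Delta'$.

For $w\in S$, let $j(w)$ achieve the maximum. Let $\gamma_w$ be the largest monomial of $P_{j(w)}$ for
a group order refining $\lambda_w$. By triangularity, removing the $\gamma\gamma_wf_{j(w)}$,
$\gamma\in\Delta'$, from the generators leaves a basis of $W$. Lemma \ref{sub} shows that $\#\Delta'$ times
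the left-hand side is at most $\#\Delta$ times the right-hand side. Finally, $\#\Delta'/\#\Delta$ tends to $1$.
\end{proof}

\begin{proof}[Proof of the inequalities of Theorem \ref{indep}]
Write $r_1=r$, $r_2=s$, $\pi_i=\pi_{r_i}$ and $\theta=\theta(r,s)$. Suppose that there are
$\kappa_i<\red(\xi,r_i)$ with
$$
\kappa:=\min\{\kappa_1,\kappa_2\}>\theta,\qquad\delta:=(\kappa_1+\kappa_2-1)/2>0 .
$$
By Lemma \ref{cover}, there is $c>1$ with the following property, whatever the sequence $x$.
Let $T$ be a large power of $c$. Let $E_i$ be the union of the intervals $[c^m,c^{m+1})\subset[1,T]$
over which $\xi$ has an approximation in base $r_i$. Then
\begin{equation}\label{dens}
|E_i\cap[0,t]|\ge\kappa_it-1\qquad(0\le t\le T).
\end{equation}
Below, the constants $C_j$ and those implied by $O(1)$ depend only on $r,s,\kappa_1,\kappa_2$ and $c$.
In particular, they depend neither on $T$ nor on $x$.

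Let $\tau$ maximize $|E_1\cap[0,t]|+|E_2\cap[0,t]|-(1+\delta)t$ on $[0,T]$. This function is at most $t$,
and its value at $T$ is at least $\delta T-2$. So $\tau\ge\delta T-2$. The function is affine between consecutive
powers of $c$, so we may take $\tau$ to be such a power. We have
\begin{equation}\label{hall}
|E_1\cap[t,\tau]|+|E_2\cap[t,\tau]|\ge(1+\delta)(\tau-t)\qquad(0\le t\le\tau).
\end{equation}
In particular, $[\tau/c,\tau)$ lies in $E_1\cap E_2$.

Let $\cJ$ contain one approximation of type $i$ over each interval $[c^m,c^{m+1})$ contained in
$E_i\cap[1,\tau]$, and put $\sigma_v=p_vr_i^{-A_v}$. Then $\sigma_v\ne0$ and
$|\lambda_w(\sigma_v)|\le\alpha_v$ for $w\in S$. Condition \eqref{hyp} holds with $\zeta_1=\zeta_2=\xi$,
$\eta=0$ and $H$ the line of constant vectors. Take $U$ from Proposition \ref{key}, and define
$U_i,U_i(t),Z_i(t),e_i(t)$ as in Section 3, so that \eqref{gain} holds.

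\smallskip
\noindent\emph{Step 1: $U$ is determined by the first coordinates.}
For $u\in U$, let $m_i(u)$ be the least $\alpha_v$ with $v$ of type $i$ and $u_v\ne0$, or $\infty$ if there is none.
Put $U(t)=\{u:m_1(u)>t,\ m_2(u)>t\}$. Two filtrations of a vector space are always split by a common basis.
Fix such a basis of $U$ for the filtrations defined by $m_1$ and $m_2$. By \eqref{greedy},
$$
c_\ell\le\sum_u\min\{\pi_i(\ell)m_i(u):m_i(u)<\infty\},
$$
where $u$ runs through this basis. After summing over $\ell$, each $u$ contributes at most $\min_im_i(u)$.
If $u$ is \emph{mixed}, meaning that both $m_i(u)$ are finite, it also contributes at most $\theta\max_im_i(u)$.

Let $u^*$ be a mixed basis vector with $\min_im_i(u^*)$ maximal. By symmetry, we may assume that
$y:=m_1(u^*)\le y':=m_2(u^*)$. If there is no mixed basis vector, put $y=y'=0$.
With $g(t)=d(t)-\dim U(t)$, Proposition \ref{key}(b) gives
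\begin{equation}\label{step}
\int_0^\tau g(t)\,dt+y-\theta y'\le0 .
\end{equation}

Let $t<y'$. Put $U'=U(t)$ if $t<y$, and $U'=U(t)\oplus Ku^*$ otherwise. The vectors of $U'$
vanish at the indices of type $2$ with $\alpha_v\le t$. If one of them vanishes on $B(t)$, it lies
in $U_1$. It then has no component along $u^*$, so it lies in $U(t)$ and is zero. Thus $U'$ embeds in
$K^{B(t)}$. If $t\in E_2$, its image contains no nonzero constant vector. Hence
$g\ge\one_{[y,y')}+\one_{E_2}-1$ on $[0,y')$ and, by \eqref{dens},
$$
\int_0^{y'}g(t)\,dt+y-\theta y'\ge(\kappa-\theta)y'-1 .
$$

For $t\ge y'$ we have $U(t)=U_1(t)\oplus U_2(t)$. Let $\tau'$ be the least $t\ge y'$ such that
$t=\tau$ or $Z_1(t)\oplus Z_2(t)$ contains a nonzero constant vector. Then $g\ge e_1+e_2$ on
$[y',\tau')$, and $g\ge\one_{E_1}+\one_{E_2}-1$ on $[\tau',\tau)$. By \eqref{hall} and \eqref{step},
$$
(\kappa-\theta)y'+\int_{y'}^{\tau'}(e_1+e_2)\,dt+\delta(\tau-\tau')\le1 .
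$$
So $y'$ and $\tau-\tau'$ are $O(1)$. If $U_1$ or $U_2$ does not vanish identically at $v$, then
\eqref{gain} shows that $|I_v|=(c-1)\alpha_v$ is $O(1)$ too. Consequently $U(C_1)=0$ for some $C_1$.
By Proposition \ref{key}(c), the $F$-span of all the $\sigma_v$ has a basis $f_1,\ldots,f_n$ made of
elements $\sigma_v$ with $\alpha_v\le C_1$. Both $n$ and the $\lambda_w(f_j)$ are $O(1)$.

\smallskip
\noindent\emph{Step 2: the coordinates in this basis.}
Let $f\ne0$ be in the $\Lambda$-module generated by the $\sigma_v$, and write $P_0f=\sum_{j\ge1}P_jf_j$ with no
common factor. In Lemma \ref{rel}, bound the maximum from below by the term $j=0$ at every place,
and then at every place but one. This gives
$$
\sum_w\mu_w(P_0)\le O(1),\qquad\mu_w(P_j)-\mu_w(P_0)\le\lambda_w(f)+O(1).
$$
For a generic $\Q$-linear combination $f$ of the $\sigma_v$, the polynomial $P_0$ is the least
common denominator $D$ of the coordinates of all the $\sigma_v$. Normalize $D$ so that $1$ is one of its
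monomials. Then $0\le\mu_w(D)\le O(1)$ for all $w$. Thus, for every $f$ in the module, we have
$Df=\sum_jX_j(f)f_j$, where $X(f)=(X_j(f))_j\in\Lambda^n$ is $\Lambda$-linear in $f$ and
\begin{equation}\label{mon}
\lambda_w(\gamma)\le\lambda_w(f)+C_2\qquad\text{for $w\in S$ and every monomial $\gamma$ of $X(f)$.}
\end{equation}

\smallskip
\noindent\emph{Step 3: a rational approximation of small height.}
Put $t(\gamma)=C_2-\lambda_\infty(\gamma)$ for $\gamma\in G$. Take $f=\sigma_{v_0}^+$, as in the proof
of Proposition \ref{key}, for some $v_0$ with $\beta_{v_0}=\tau$. Then $\lambda_\infty(\xi-f)\le-\tau$, and
$t(\gamma)\ge0$ for the monomials of $X(f)$. We claim that every such monomial with $t(\gamma)<\tau$ satisfies
\begin{equation}\label{cone}
\lambda_\ell(\gamma)\le\pi_i(\ell)\,\frac{t(\gamma)+1}{\kappa}+C_2\qquad(i=1,2;\ \ell\in S\text{ prime}).
\end{equation}

Fix $i$, and treat the finitely many monomials by increasing $t(\gamma)$. Let $v$ be the first
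index of type $i$ with $\beta_v>t(\gamma)$. Then $|E_i\cap[0,\alpha_v]|\le t(\gamma)$, so
$\alpha_v\le(t(\gamma)+1)/\kappa$ by \eqref{dens}. Since $\lambda_\infty((1-z_v)f-\sigma_v)\le-\beta_v$,
it follows from \eqref{mon} that $\gamma$ is not a monomial of $X(f)-z_vX(f)-X(\sigma_v)$. So it is a monomial of
$X(\sigma_v)$ or of $z_vX(f)$. In the first case, \eqref{cone} follows from \eqref{mon}.
In the second case, put $h=-\lambda_\infty(z_v)>0$. There is a monomial $\gamma'$ of $X(f)$ with
$t(\gamma')=t(\gamma)-h$ and $\lambda_\ell(\gamma)=\lambda_\ell(\gamma')+\pi_i(\ell)h$.
As $\kappa\le1$, the claim for $\gamma'$ implies the claim for $\gamma$.

Choose the better $i$ for each $\ell$ in \eqref{cone}, and sum over $\ell$. The product formula gives
$t(\gamma)\le(\theta/\kappa)t(\gamma)+O(1)$. Since $\theta<\kappa$, we get $t(\gamma)=O(1)$, and then
$\lambda_w(\gamma)\le O(1)$ for every $w$.

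Split $Df=f'+f''$, where $f'$ collects the terms with $t(\gamma)<\tau$. Then
$\lambda_\infty(f'')\le-\tau+O(1)$, while $f'$ and $D\ne0$ have logarithmic height at most $O(1)\,x$.
So, for almost all $\nu$, the rational number $p/q=f'/D$ satisfies
$$
q\le e^{C_3x},\qquad|\xi-p/q|\le e^{-(\tau-C_3)x}.
$$
Since $C_3$ does not depend on $x$, we may choose $x_\nu=(\log q_\nu)/(2C_3)$, where the $q_\nu$ are the
denominators of the convergents to $\xi$. Then \eqref{cf}, applied to $\xi$, gives $\tau\le4C_3$.
This is false for large $T$.
\end{proof}

\section{Two constructions}

\begin{proof}[Proof of the converse in Theorem \ref{coprime}]
Put $c=1/(\kappa_1+\cdots+\kappa_k)>1$. For each large $m$, cut $[c^m,c^{m+1}]$ into $k$ consecutive
pieces, of types $1,\ldots,k$, with lengths proportional to $\kappa_1,\ldots,\kappa_k$. The pieces of type $i$
contained in $[0,x]$ have total length at least $\kappa_ix-O(1)$.

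We construct nested closed intervals. At the beginning of a piece $[t,t']$ of type $i$, we have an
interval of length $e^{-t}$. It contains at least four multiples of $r_i^{-A}$, where
$A=\lceil t/\log r_i\rceil+2$. Take either of the first two as the left endpoint of the next interval,
of length $e^{-t'}$. This produces uncountably many numbers $\xi$. Each piece $[t,t']$ of type $i$ gives a
run of zeros in the $r_i$-ary expansion of $\xi$, from rank $t/\log r_i+O(1)$ to rank $t'/\log r_i+O(1)$.

A run of $L$ zeros contains at least $L-n$ positions that are $n$-repeated. The lengths of the runs grow
geometrically, so $R(\eps,N,\xi,r_i)\ge\kappa_i-O(\eps\log(1/\eps))-o(1)$ for small $\eps$.
Hence $\red(\xi,r_i)\ge\kappa_i$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{indep}]
Here $\theta=\theta(2,10)=\log2/\log10$, and clearly $\red(\xi,2)=1$. The sum of the first $j$ terms of
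$\xi$ has $j!$ decimal digits, and the remainder is less than $2\cdot10^{-\theta(j+1)!}$. So the decimal
digits of $\xi$ vanish between the ranks $j!+1$ and $\theta(j+1)!-1$. For $j!\le N\le(j+1)!$, this run and the
previous one together cover at least $\theta N-o(N)$ of the first $N$ digits. Thus $\red(\xi,10)\ge\theta$,
and the upper bound proved in Section 4 gives equality.
\end{proof}

\end{document}
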